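\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate, hyperref}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\Exp}{\mathbf{E}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Distances through a Sliding Window:\\ Graph Spanners in Near-Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how to approximate distances in the graph formed by the most recent edges of a stream, when there is too little memory to store those edges. For $n$ vertices and any $k\le\log_2 n$, we give a randomized one-pass algorithm that maintains a spanner of stretch at most $k^{11/4}$ in expected space $O(k^{11/4}n^{1+1/k})$, regardless of the length of the window. In particular, near-linear space suffices for polylogarithmic stretch. The previous space bound, due to Crouch, McGregor, and Stubbs, grows with the square root of the window length, and for dense windows it exceeds $n^{3/2}$ at every stretch. Our algorithm takes $O(k\log n)$ amortized time per edge, allows the window to be chosen at query time, and allows edges to expire in any order.
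\end{abstract}

\section{Introduction}
A graph streaming algorithm reads a long sequence of edges once, and tries to summarize it in an amount of memory that is close to the number $n$ of vertices. For distances the standard summary is a \emph{$t$-spanner}, a subgraph in which no distance is stretched by more than a factor of~$t$. As long as edges only accumulate, spanners are well understood. The greedy algorithm~\cite{ADDJS93} maintains a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges, which is optimal if the Erd\H{o}s girth conjecture holds, and faster algorithms achieve similar bounds~\cite{FKMSZ08,Bas08,Elk11}. However, when the edges record events such as messages or contacts, it is often only the recent ones that matter. This is the setting of the \emph{sliding-window model}~\cite{DGIM02}, in which the graph of interest consists of the last $L$ edges of the stream. Dynamic spanner algorithms~\cite{BKS12,CP26} do not help in this model, because they store the whole graph and must be told which edge to delete. Here the algorithm must decide which edges to forget before it has seen the edges that will have to stand in for them.

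Crouch, McGregor, and Stubbs~\cite{CMS13} showed that connectivity, approximate minimum spanning trees, cut sparsifiers, and approximate matchings can all be maintained over a sliding window in near-linear space. Spanners were the exception. Their algorithm for a $(2k-1)$-spanner buffers blocks of the stream and sparsifies each block in reverse order. It uses space $\tilde O(\sqrt{L\,n^{1+1/k}})$, and they left open the problem of reducing this bound. When $L=\Theta(n^2)$ the bound is larger than $n^{3/2}$, however much stretch is allowed. We know of no published improvement, but two alternatives follow from standard tools. Repeating the block construction on $r$ levels, in the manner of Bentley and Saxe~\cite{BenSax80}, replaces the square root by an $(r+1)$th root but raises the stretch to $(2k-1)^r$. For dense windows this gives stretch $k^{\Theta(k)}$ in space $n^{1+1/k}$. One can instead maintain a spectral sparsifier of the window~\cite{BDMMUWZ20}, which is a spanner of stretch $\tilde O(n^{2/3})$~\cite{FKN21}. In space $n\polylog n$, both methods guarantee only a stretch that is polynomial in~$n$.

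We remove the dependence on the window length while keeping the stretch polynomial in~$k$. Our results are the following:
\begin{itemize}
\item We can maintain a spanner of stretch at most $k^{11/4}$ in expected space $O(k^{11/4}n^{1+1/k})$, with $O(k\log n)$ amortized time per edge. The stretch guarantee always holds; only the space is random. A stretch of $\Omega(k)$ is necessary in this much space for constant $k$, so the tradeoff is now determined up to a polynomial.
\item We can maintain a spanner of stretch $O(\log^{11/4}n)$ in expected space $O(n\log^{11/4}n)$. Thus approximate distances join the other problems of Crouch et al.\ in having a near-linear space solution.
\item We can maintain a $3$-spanner in expected space $O(n^{3/2})$, matching the optimal bound for streams in which nothing expires. For this stretch and dense windows the previous bound was $\tilde O(n^{7/4})$.
\item We can answer queries about every window length from the same summary. More generally, each edge may arrive with an arbitrary expiration time of its own, as in the expiration model of Blank et al.~\cite{BCHKMNPS25}. Summaries of different streams can also be merged, any number of times, without weakening the stretch bound.
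\end{itemize}

Our starting point is an idea that Bannister, DuBois, Eppstein, and Smyth~\cite{BDES13} used to count components and other matroid ranks in windows of a stored edge sequence. (Crouch et al.\ use the same rule for connectivity.) Each element is weighted by its time, and an element is evicted only when elements that are at least as recent can replace it. A single structure then serves every starting point of the window. The direct translation of this rule to spanners is to delete the oldest edge of any short cycle, and it fails. On the stream
\[
ab_1,\quad b_1b_2,\quad ab_2,\quad b_2b_3,\quad ab_3,\quad\dots,\quad ab_{n-1},
\]
each new edge at $a$ closes a triangle and evicts the preceding edge at $a$. Only a path survives, and it stretches $ab_1$ to length $n-1$. In a matroid, a replacement can be replaced again at no cost, but for distances every replacement lengthens the detour.

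To limit this growth we apply the eviction rule to short walks rather than to edges, and we require every replacement to pass through a vertex of a random sample. An evicted walk is exchanged for two walks whose endpoints lie in smaller sets, where each vertex can afford to store more. The exchanges form a binary tree that has the shape of Euclid's algorithm run backwards, and the stretch is a weighted count of its leaves. Some of the ingredients are familiar. Keeping the edges of a vertex that are better than its best edge into a sample is the basic step of Baswana and Sen~\cite{BasSen07} and of Thorup and Zwick~\cite{ThoZwi05}. Sampling more aggressively as the vertex set shrinks was used for multipass and parallel spanners by Ahn, Guha, and McGregor~\cite{AGM12}, Filtser, Kapralov, and Nouri~\cite{FKN21}, and Biswas et al.~\cite{BDGMN21}. Those algorithms finish one level of clustering before they begin the next. In a sliding window the center of a vertex keeps changing, so the walks that attach vertices to their centers must themselves be sparsified. Our tree does this in a single pass.

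We do not achieve stretch $2k-1$ in space $\tilde O(n^{1+1/k})$ for $k\ge3$, and we do not know whether that is possible. An appendix recalls the standard lower bound against which our results should be compared.

\section{Problem formulation}
The input is a stream $e_1,e_2,\dots$ of undirected edges on a fixed set $V$ of $n\ge2$ vertices. There are no loops, but the same pair of vertices may occur many times, and we treat its occurrences as different edges. Following~\cite{BDES13}, we write $G_{i,j}$ for the graph on $V$ with edges $e_i,\dots,e_j$. After reading $e_j$, a sliding-window algorithm must be able to report a spanner of $G_{j-L+1,j}$, or of $G_{1,j}$ if $j<L$.

We will solve a more general problem, in which each edge $e$ arrives with a number $p(e)$ called its \emph{priority}. For sliding windows we take $p(e_i)=i$, and in the expiration model we take $p(e)$ to be the time at which $e$ expires. The priority $p(W)$ of a walk $W$ is the smallest priority of any of its edges. We call a set $H$ of stream edges a \emph{monotone $t$-spanner} if, for every edge $e=uv$ that has been read, $H$ contains a walk from $u$ to $v$ that has at most $t$ edges and priority at least $p(e)$. In that case, for every threshold $\theta$, the edges of $H$ with priority at least $\theta$ form a $t$-spanner of the stream edges with priority at least $\theta$. To see this, replace each edge of a shortest path by its walk. Our task is therefore to maintain a monotone spanner.

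We measure space in words, each of which can hold a vertex, a priority, or a pointer. We assume that a biased coin can be flipped in constant time, and that the stream does not depend on the random choices of the algorithm.

\section{Filtering links by priority}
Let $X$ and $Y$ be sets of vertices. A \emph{link of type $(X,Y,\ell)$} is a walk of at most $\ell$ stream edges that leads from a vertex of $X$, its \emph{tail}, to a different vertex of $Y$, its \emph{head}. A link is stored as the list of its edges, together with their priorities. We build our summary from two kinds of component, each of which receives a sequence of links of one type.

A \emph{table} keeps, for each combination of tail and head, one link of greatest priority among those that it has received. It maintains a maximum-weight basis of a partition matroid, as in~\cite{BDES13}, and it is affordable when $|X|\cdot|Y|$ is small.

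A \emph{filter} is used when $|X|\cdot|Y|$ is too large. It is specified by a subset $Z\subseteq Y$. For each $a\in X$ it stores a \emph{pivot} $\pi(a)$, which is a link of greatest priority among those that it has received with tail $a$ and head in $Z$. We write $\tau(a)$ for the priority of the pivot, with $\tau(a)=-\infty$ if there is none. The filter also stores a list $\Lambda(a)$ of links with tail $a$ and with distinct heads outside~$Z$. It processes a new link $W$ from $a$ to $b$ as follows.
\begin{enumerate}
\item If $b\in Z$, it emits $W$ as a \emph{direct link}. If in addition $p(W)>\tau(a)$, it makes $W$ the pivot of~$a$.
\item If $b\notin Z$, it adds $W$ to $\Lambda(a)$. If the list now has two links with head $b$, it discards the one of lower priority, or the new one in case of a tie.
\item In both cases, it then evicts from $\Lambda(a)$ every link $W'$ with $p(W')\le\tau(a)$. For each of them it emits a \emph{bridge}, the walk that follows $W'$ backwards to $a$ and then follows $\pi(a)$.
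\end{enumerate}
Direct links have type $(X,Z,\ell)$. A bridge leads from $Y\setminus Z$ to $Z$, so it has type $(Y,Z,2\ell)$. Each received link gives rise to at most one emitted link: either it is emitted directly, or it is turned into a bridge when it is evicted. The next lemma says that nothing is lost in these exchanges.

\begin{lemma}\label{lem:exchange}
Suppose that a filter has processed a link $W$ from $a$ to $b$. Then, from that time on, at least one of the following holds:
\begin{enumerate}[(i)]
\item the filter stores a link from $a$ to $b$ of priority at least $p(W)$;
\item it has emitted a direct link from $a$ to $b$ of priority at least $p(W)$;
\item for some $c\in Z$ it has emitted a direct link from $a$ to $c$ and a bridge from $b$ to $c$, both of priority at least $p(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $b\in Z$ then (ii) holds. Otherwise (i) holds after step~2. Later executions of step~2 preserve (i), so it can fail only when step~3 evicts a link $W'$ from $a$ to $b$ with $p(W)\le p(W')\le\tau(a)$. Let $c$ be the head of the pivot at that moment. The pivot was emitted as a direct link when it was received, and its priority is $\tau(a)\ge p(W)$. The bridge made from $W'$ leads from $b$ to $c$ and has priority $\min\{p(W'),\tau(a)\}\ge p(W)$. So (iii) holds. Conditions (ii) and (iii) remain true once they are true.
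\end{proof}

\begin{lemma}\label{lem:list}
Fix $X$, $Y$, and a finite sequence of input links, and let $Z$ contain each vertex of $Y$ independently with probability $q$. After the filter has processed the sequence, each $a\in X$ satisfies $\Pr[\,|\Lambda(a)|\ge h\,]\le(1-q)^h$ for all integers $h\ge1$. The expected number of links stored by the filter is at most $|X|/q$.
\end{lemma}
\begin{proof}
For each head $b$ of an input link with tail $a$, let $\beta(b)$ be the greatest priority of an input link from $a$ to $b$. Number these heads $b_1,b_2,\dots$ in nonincreasing order of $\beta$, breaking ties by vertex name. This numbering does not depend on $Z$. If $b_i\in Z$, then $\tau(a)\ge\beta(b_i)\ge\beta(b_j)$ for all $j\ge i$. Every link in $\Lambda(a)$ has priority greater than $\tau(a)$, so its head is among $b_1,\dots,b_{i-1}$. Hence $|\Lambda(a)|\ge h$ is possible only if $b_1,\dots,b_h$ exist and all lie outside $Z$, which has probability at most $(1-q)^h$. Including the pivot, the expected number of links stored for $a$ is at most $1+\sum_{h\ge1}(1-q)^h=1/q$.
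\end{proof}

\section{Composing filters}
Fix an integer $k$ with $1\le k\le\log_2 n$. We arrange filters and tables in a binary tree. Each node has a link type $(X,Y,\ell)$ and a pair $(x,y)$ of positive integers that describe the sizes of $X$ and~$Y$. The set $X$ will have about $n^{1-(x-1)/k}$ vertices, so that with a budget of $n^{1+1/k}$ links for the node, each tail can afford $n^{x/k}$ of them.

The root has type $(V,V,1)$ and pair $(1,1)$. A node with $x+y>k$ is a leaf, and holds a table. A node with $x+y\le k$ holds a filter, whose set $Z$ contains each vertex of $Y$ independently with probability $n^{-x/k}$, using fresh randomness. Such a node has two children:
\begin{itemize}
\item The left child has type $(X,Z,\ell)$ and pair $(x,x+y)$, and receives the direct links.
\item The right child has type $(Y,Z,2\ell)$ and pair $(y,x+y)$, and receives the bridges.
\end{itemize}
The shape of the tree and the numbers $x$, $y$, and $\ell$ depend only on $k$. All samples are drawn before the stream begins. Each stream edge is given to the root as a one-edge link, directed from its lower-numbered endpoint, and every emitted link is processed at once by the child that receives it. We let $H$ be the set of all edges that occur in currently stored links.

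For a node $\nu$ we write $\ell(\nu)$ for its value of $\ell$, and $s(\nu)$ for the sum of $\ell$ over the leaves in its subtree. We write $s_k$ for the value of $s$ at the root.

\begin{lemma}\label{lem:labels}
Every node satisfies $1\le x\le y\le k$ and $\ell\le xy$, and has depth at most $y-1$. Each vertex belongs to $X$ with probability $n^{-(x-1)/k}$ and to $Y$ with probability $n^{-(y-1)/k}$, and the memberships of different vertices are independent.
\end{lemma}
\begin{proof}
These statements hold at the root, and we check that they pass from a filter to its children. The second entry of each child's pair is $x+y$, which is greater than $y$ and at most $k$. The bounds on length follow from $\ell\le xy\le x(x+y)$ and $2\ell\le2xy\le y(x+y)$. Finally, each vertex belongs to $Z$ with probability $n^{-(y-1)/k}\cdot n^{-x/k}=n^{-(x+y-1)/k}$, as the result of its own coin flips.
\end{proof}

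\begin{lemma}\label{lem:spanner}
After each stream edge has been processed, $H$ is a monotone $s_k$-spanner, for every outcome of the random choices.
\end{lemma}
\begin{proof}
We prove the following by induction from the leaves upwards: if a node $\nu$ has ever received a link $W$ from $a$ to $b$, then $H$ contains a walk from $a$ to $b$ with at most $s(\nu)$ edges and priority at least $p(W)$. At the root this is the statement of the lemma.

If $\nu$ is a leaf, its table holds such a walk. Otherwise, let $\nu'$ and $\nu''$ be its left and right children, so that $s(\nu)=s(\nu')+s(\nu'')$, and apply Lemma~\ref{lem:exchange}. In case (i) the stored link has at most $\ell(\nu)$ edges, and $\ell(\nu)\le s(\nu)$ because the leftmost leaf below $\nu$ has the same value of $\ell$. In case (ii) the induction hypothesis for $\nu'$ gives the required walk. In case (iii) it gives a walk from $a$ to $c$ with at most $s(\nu')$ edges, and the hypothesis for $\nu''$ gives a walk from $b$ to $c$ with at most $s(\nu'')$ edges. Both have priority at least $p(W)$, and we follow the first and then the reverse of the second.
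\end{proof}

\section{Bounding the stretch}
The tree has depth up to $k-1$, and each step to the right doubles $\ell$, so $s_k$ might appear to be exponential in $k$. It is not, because repeated steps to the right also make $y$ grow geometrically. For instance, the function $F(x,y)=k^3/(xy^2)$ is at least $1$ at the leaves and satisfies
\begin{equation}\label{eq:super}
F(x,x+y)+2F(y,x+y)\le F(x,y),
\end{equation}
since $y(y+2x)\le(x+y)^2$. This leads to the bound $s_k\le k^3$. A better choice of $F$ lowers the exponent.

\begin{lemma}\label{lem:stretch}
$s_k\le k^{11/4}$.
\end{lemma}
\begin{proof}
For $1\le x\le y\le k$ define
\[
F(x,y)=\frac87\cdot\frac{k^{11/4}}{x\,y^{7/4}}\left(1-\frac{x}{8y}\right).
\]
We show by induction from the leaves that $s(\nu)\le\ell(\nu)F(x,y)$ at every node $\nu$ with pair $(x,y)$. This suffices, because $F(1,1)=k^{11/4}$. At a leaf we have $s(\nu)=\ell(\nu)$, and $F(x,y)\ge1$ because $1-x/(8y)\ge7/8$ and $xy^{7/4}\le k^{11/4}$. At any other node the induction hypothesis gives
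\[
s(\nu)\le\ell(\nu)F(x,x+y)+2\ell(\nu)F(y,x+y),
\]
so it remains to verify~\eqref{eq:super} for this $F$.

Put $z=x/y$, so that $0<z\le1$. After multiplication by $\frac78k^{-11/4}x(x+y)^{7/4}$, inequality~\eqref{eq:super} becomes $A(z)\le B(z)$, where
\[
A(z)=1-\frac{z}{8(1+z)}+2z\left(1-\frac1{8(1+z)}\right),\qquad
B(z)=\left(1-\frac z8\right)(1+z)^{7/4}.
\]
Since $1/(1+z)\le1-z/2$ on $[0,1]$, we have
\[
A(z)=1+\frac{13}8z+\frac{3z^2}{8(1+z)}\le1+\frac{13}8z+\frac6{16}z^2-\frac{48}{256}z^3.
\]
The fourth derivative of $(1+z)^{7/4}$ is positive, so Taylor's theorem gives
\[
B(z)\ge\left(1-\frac z8\right)\left(1+\frac74z+\frac{21}{32}z^2-\frac7{128}z^3\right)
\ge1+\frac{13}8z+\frac7{16}z^2-\frac{35}{256}z^3.
\]
Comparing coefficients shows that $A(z)\le B(z)$.
\end{proof}

For small $k$ the exact values are lower than this bound: $s_2=3$, $s_3=9$, $s_4=15$, and $s_5=33$.

\section{Maintaining spanners in small space}
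Information flows only downwards in the tree. The sets $X$ and $Y$ of a node, and the sequence of links that it receives, are therefore determined by the stream and by the samples of its proper ancestors. In particular they are independent of the coin flips that select the node's own sample, and this allows us to apply Lemma~\ref{lem:list}.

\begin{lemma}\label{lem:node-size}
After any fixed number of stream edges, the expected number of links stored at any one node is at most $n^{1+1/k}$.
\end{lemma}
\begin{proof}
For a filter, we condition on the samples of its proper ancestors and use Lemma~\ref{lem:list}. By Lemma~\ref{lem:labels}, the expected number of links is at most
\[
\Exp|X|\cdot n^{x/k}=n^{1-(x-1)/k}\cdot n^{x/k}=n^{1+1/k}.
\]
A table stores at most one link for each pair of distinct vertices $a\in X$ and $b\in Y$. By Lemma~\ref{lem:labels} and the inequality $x+y\ge k+1$, the expected number of these pairs is at most $n^{2-(x+y-2)/k}\le n^{1+1/k}$.
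\end{proof}

\begin{lemma}\label{lem:total-length}
The sum of $\ell(\nu)$ over all nodes is less than $\frac32s_k$. In particular, the tree has $O(k^{11/4})$ nodes.
\end{lemma}
\begin{proof}
Let $I$ be the sum of $\ell$ over the internal nodes. We can grow the tree from its root by repeatedly giving a leaf $\nu$ its two children, and each such step increases the sum of $\ell$ over the leaves by $2\ell(\nu)$. Therefore $s_k=1+2I$, and the total over all nodes is $s_k+I<\frac32s_k$.
\end{proof}

\begin{theorem}\label{thm:main}
Given a stream of edges with priorities and an integer $k$ with $1\le k\le\log_2n$, we can maintain a monotone spanner of stretch $s_k\le k^{11/4}$ in one pass, using expected space $O(k^{11/4}n^{1+1/k})$ at each time. After $O(k^{11/4}n)$ time for initialization, the amortized time per edge is $O(k\log n)$. If the length of the stream is polynomial in $n$, then with high probability the space is $O(k^{11/4}n^{1+1/k}\log n)$ at all times.
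\end{theorem}
\begin{proof}
The stretch follows from Lemmas~\ref{lem:spanner} and~\ref{lem:stretch}. At each node we use arrays indexed by $V$ to record the sample and to locate pivots and lists. These take $O(n)$ space and initialization time per node. A link at node $\nu$ occupies $O(\ell(\nu))$ words, so the bound on expected space follows from Lemmas~\ref{lem:node-size} and~\ref{lem:total-length}.

We store each table as a balanced search tree, and each list as two balanced search trees, one ordered by head and the other by priority. Inserting or removing a link then takes $O(\log n)$ time. Because a received link gives rise to at most one emitted link, each stream edge is responsible for a single chain of links along a downward path in the tree. This chain has at most $k$ links by Lemma~\ref{lem:labels}, and each is inserted and removed at most once. Direct links are passed on by pointer, with reference counts, so edges are copied only when a bridge is formed. The value of $\ell$ doubles at each bridge of the chain and never exceeds $k^2$, so the copying takes $O(k^2)$ time for the whole chain. The total time charged to one stream edge is $O(k\log n+k^2)=O(k\log n)$.

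For the last statement, let $m$ be the length of the stream, and note that no node receives more than $m$ links. Apply Lemma~\ref{lem:list} with $h=\lceil Cn^{x/k}\ln n\rceil$ for a large constant $C$. A union bound over the filters, the vertices, and the prefixes of each filter's input shows that, with high probability, every list always has $O(n^{x/k}\log n)$ links. By Chernoff bounds, with high probability every node also has $|X|=O(\Exp|X|+\log n)$ and $|Y|=O(\Exp|Y|+\log n)$. At a filter we have $x\le k/2$, so $\Exp|X|\ge\sqrt n$ and the filter stores $O(n^{1+1/k}\log n)$ links. A table stores at most $|X|\cdot|Y|=O(n^{1+1/k}+n\log n)$ links. Summing with Lemma~\ref{lem:total-length} completes the proof.
\end{proof}

\begin{corollary}\label{cor:window}
Within the bounds of Theorem~\ref{thm:main} we can, after reading $e_j$, report a $k^{11/4}$-spanner of $G_{i,j}$ for any requested $i\le j$. In the expiration model we can likewise report a $k^{11/4}$-spanner of the unexpired edges. In both models we can achieve stretch $3$ in expected space $O(n^{3/2})$, and stretch $O(\log^{11/4}n)$ in expected space $O(n\log^{11/4}n)$.
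\end{corollary}
\begin{proof}
We assign priorities as in Section~2, and answer a query by scanning the stored links and reporting their edges that are recent enough or have not expired. For the two special cases we take $k=2$, for which $s_k=3$, and $k=\lfloor\log_2n\rfloor$, for which $n^{1/k}\le4$.
\end{proof}

If the stream is unbounded but only windows of length at most $L$ are needed, we can start a fresh copy of the structure every $L$ steps and keep each copy for $2L$ steps. Priorities then need only $O(\log L)$ bits.

\begin{corollary}
If the edges have lengths in the range $[1,U]$, we can obtain the results of Corollary~\ref{cor:window} for weighted distances, with the stretch multiplied by $2$ and the space multiplied by $O(1+\log U)$.
\end{corollary}
\begin{proof}
We use the usual reduction to weight classes, with a separate structure for the edges whose lengths lie in each interval $[2^i,2^{i+1})$. Each edge is replaced by a walk of at most $s_k$ edges from its own class, and each of these is less than twice as long as the edge that is replaced.
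\end{proof}

\section{Merging summaries}
When a stream is divided among several sites, it is useful for the summaries to be \emph{mergeable} in the sense of Agarwal et al.~\cite{ACHPWY13}: combining two of them should yield a summary with the same guarantees. Taking a spanner of the union of two spanners does not have this property, because the stretch bounds multiply. For our structure, suppose that two copies use the same samples. To merge the second copy into the first, we visit the nodes in a fixed order. At each node we take every link that the second copy stores there, including its pivots, and give these links to the same node of the first copy, in order of tail and then head.

\begin{theorem}
Given copies of the structure that share their samples, any sequence of edge insertions and merges that is fixed in advance produces a monotone $k^{11/4}$-spanner of all the contributing edges, in expected space $O(k^{11/4}n^{1+1/k})$.
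\end{theorem}
\begin{proof}
We say that a node has received or emitted a link if it did so in any contributing copy. With this convention Lemma~\ref{lem:exchange} survives a merge. Conditions (ii) and (iii) are permanent, and if (i) held in the second copy, then the stored link is given to the first copy, where the lemma applies to it. A merged table keeps the best link for each pair. The proof of Lemma~\ref{lem:spanner} therefore goes through unchanged.

To bound the space, we call a link \emph{original} at a node if, in some contributing copy, it came from the node's parent (or from the stream, at the root). By induction down the tree, the original links of a node are determined by the samples of its proper ancestors. Every link stored at the node is a copy of an original one. Because pivots are transferred in each merge, $\tau(a)$ is the greatest priority of any original link from $a$ into $Z$, and step~3 still ensures that every link in $\Lambda(a)$ has priority greater than $\tau(a)$. These are the only facts used in the proof of Lemma~\ref{lem:list}, which therefore applies to the original links. Lemmas~\ref{lem:node-size} and~\ref{lem:total-length} then give the space bound as before.
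\end{proof}

\section{Conclusions}
We have shown that distances in a sliding window can be approximated to within a polylogarithmic factor in near-linear space, and to within a factor polynomial in $k$ in space $\tilde O(n^{1+1/k})$. The method keeps the most recent witness for each connection, and uses random sampling to limit how much a witness can grow as it is replaced.

The main remaining question is whether the stretch can be reduced to $O(k)$, or even to $2k-1$, or whether expiration forces a loss. The first undecided case is space $\tilde O(n^{4/3})$, where we obtain stretch $9$ and the greedy algorithm obtains stretch $5$ on streams without expiration. We also do not know how to obtain our tradeoff deterministically, or how to keep the space small when the stream is chosen by an adversary who sees the reported spanners.

{\raggedright
}

\appendix
\section{Lower bounds}
The following argument is standard (see, e.g.,~\cite{FKMSZ08}), and we include it only for comparison with our upper bounds. It applies even when nothing expires. For every fixed $t\ge2$ there are $n$-vertex graphs with $\Omega(n^{1+1/t})$ edges and no cycle of length at most $t+1$. For $t=3$, incidence graphs of projective planes improve this to $\Omega(n^{3/2})$ edges~\cite{Bol78}.

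\begin{lemma}
Suppose that some $n$-vertex graph has $\mu$ edges and no cycle of length at most $t+1$. Then any algorithm that reports a $t$-spanner of a window of length $L\ge\mu$ with probability at least $2/3$ needs $\Omega(\mu)$ bits of memory.
\end{lemma}
\begin{proof}
We stream a uniformly random subset of the $\mu$ edges. No edge of this subset has a detour of length at most $t$, so the only $t$-spanner of the subset is the subset itself. For some setting of its random bits, the algorithm therefore recovers at least two thirds of the $2^\mu$ subsets exactly, and these subsets must lead to different memory states.
\end{proof}

It follows that, for constant $k$, an algorithm with space $\tilde O(n^{1+1/k})$ must have stretch at least $k$. It also follows that our space bound for stretch $3$ is optimal up to the number of bits in a word.

\end{document}
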